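\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title[Categorification of quantum invariants]{Categorification of quantum invariants over the ring of cyclotomic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
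\newcommand{\fm}{\mathfrak{m}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bord}{Bord}

\begin{document}
\begin{abstract}
Let $n\geq 5$ be odd.
We prove that the $SO(3)$ Witten--Reshetikhin--Turaev invariant at a root of unity $\zeta_n$ of order $n$ is the Euler characteristic of a four-dimensional topological field theory, with values in a rigid tensor triangulated category with Grothendieck ring $\Z[\zeta_n]$, if and only if $n$ is a prime power.
We also classify the Grothendieck rings of idempotent complete rigid tensor triangulated categories over a field, together with their dualities and $\lambda$-operations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

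Crane and Frenkel \cite{CF} proposed that the quantum invariants of three-manifolds should be Euler characteristics of a four-dimensional topological field theory.
The invariants are cyclotomic integers, and this led Khovanov \cite{Kh} to ask for a category of coefficients with Grothendieck ring $\Z[\zeta_n]$.
He constructed one for prime $n$.
It adapts to $n=p^a$ and $n=2p^a$, and it underlies the categorification of small quantum groups in \cite{KQ}.
Mirmohades \cite{Mi} treated products of two primes, and Laugwitz and Qi \cite{LQ} treated all $n$, using monoidal categories which come with no braiding.
Symmetric monoidal examples were found by Levy \cite[Theorem 9]{Le} for every domain of characteristic zero, and idempotent complete ones by Ramzi \cite{Ra} for every commutative ring.
In these symmetric examples duality acts trivially on the Grothendieck ring, whereas reversing the orientation of a manifold conjugates its quantum invariant.
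Levy asked which involutions can be induced by duality \cite[Question 17]{Le}.
In this paper we answer that question for reduced rings, and we determine the odd $n$ for which the proposal of Crane and Frenkel can be carried out over $\Z[\zeta_n]$.

Two examples indicate what to expect.
For a bounded complex of finite-dimensional vector spaces, the trace of the identity is the Euler characteristic, read in the ground field.
In Khovanov's category of $p$-complexes, duality categorifies complex conjugation on $\Z[\zeta_p]$, and the trace of the identity gives the homomorphism $\Z[\zeta_p]\to\mathbb{F}_p$.
In general the trace of the identity is a ring homomorphism which does not distinguish an object from its dual.
The ring $\Z[\zeta_{15}]$ has no conjugation invariant homomorphism to a non-zero ring, so here there is an obstruction.
This obstruction is elementary.
Most of the paper goes into proving that obstructions of this kind are the only ones.
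The results are as follows.

\begin{itemize}
\item For odd $n\geq5$, the $SO(3)$ invariant $\tau_n$ is the Euler characteristic of a four-dimensional field theory over $\Z[\zeta_n]$ if and only if $n$ is a power of a prime $p$.
The coefficients then have characteristic $p$.
If the invariant is normalized as a partition function, there is no such theory for any of these $n$.
This is the main result, Theorem \ref{main}.
\item More generally, Theorem \ref{criterion} decides, in any dimension, whether an invariant of manifolds with values in a finitely generated domain is the Euler characteristic of a field theory.
\item Passing from symmetric to braided coefficients does not help if $\zeta_n$ is to be the class of a grading shift.
This forces $n=p^a$ or $n=2p^a$ (Theorem \ref{braided}).
So for all other $n$ the lack of a braiding in \cite{Mi,LQ} cannot be repaired.
\item Theorem \ref{classification} lists all Grothendieck rings of idempotent complete rigid symmetric monoidal categories with $\End(\one)$ a given field $k$.
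In characteristic zero they are exactly the $\lambda$-rings with an involution and an invariant $\lambda$-homomorphism to $k$.
The answer to Levy's question is Corollary \ref{involutions}.
\end{itemize}

We now fix the terminology.
All categories are essentially small.
A \emph{tensor category} is a linear rigid symmetric monoidal category, not necessarily abelian or additive.
For a linear category $\cA$, let $\cA^\oplus$ be its additive envelope and $\cA^\natural$ the idempotent completion of $\cA^\oplus$.
We write $K_0^\oplus$ for the split Grothendieck group of an additive category, and put $K_0(\cA)=K_0^\oplus(\cA^\natural)$.

A \emph{tt-category} $\cT$ is a rigid symmetric monoidal stable $\infty$-category, that is, a rigid tensor triangulated category with an enhancement.
Its Grothendieck ring $K_0(\cT)$ is defined by triangles and carries the involution $[X]\mapsto[X^*]$.
The ring $\End(\one)$ is taken in the homotopy category.
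If $\cA$ is an additive tensor category, then the bounded complexes form a tt-category $K^b(\cA)$ with Grothendieck ring $K_0^\oplus(\cA)$, which is idempotent complete if $\cA$ is \cite{BS}.
As in \cite{Le}, we pass to subrings by means of the following theorem from \cite{Th}.

\begin{theorem}[Thomason]\label{thomason}
Let $\cT$ be a triangulated category.
The objects with class in a given subgroup $A\subset K_0(\cT)$ form a triangulated subcategory with Grothendieck group $A$.
Moreover, $K_0(\cT)$ embeds in the Grothendieck group of the idempotent completion of $\cT$.
\end{theorem}

Two limits of the main result should be stated.
The field theories in its positive half come from a universal construction, and their coefficient categories are built out of the bordism category.
We do not claim that they give computable invariants of four-manifolds, or that these coefficient categories are idempotent complete.
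The negative half assumes that the Grothendieck ring itself is a ring of complex numbers, as in \cite{Kh,Mi,LQ}.
It says nothing about, for instance, graded vector spaces followed by the substitution $q\mapsto\zeta_n$.

\section{Dimensions and Schur Functors}\label{operations}

Write $\coev:\one\to X\otimes X^*$ and $\ev:X^*\otimes X\to\one$ for the duality maps.
Given a braiding $c$, put
$$\dim X=\ev\circ c_{X,X^*}\circ\coev\in\End(\one).$$
The next lemma is well known in the symmetric case, see \cite{May}.

\begin{lemma}\label{dimension}
In a rigid braided monoidal stable $\infty$-category $\cT$, the dimension defines an additive map $K_0(\cT)\to\End(\one)$.
In a tt-category it is a ring homomorphism, and $\dim X^*=\dim X$.
\end{lemma}

\begin{proof}
Duality and the braiding give natural equivalences of mapping spectra
$$\map(Y,X)\simeq\map(\one,Y^*\otimes X),\qquad \map(X,Y)\simeq\map(Y^*\otimes X,\one).$$
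By the second one, the identity transformation is a point of the end $\int_X\map(X^*\otimes X,\one)$.
Composing with it and using the first one, we get a map
$$\mathit{THH}(\cT)=\int^X\map(X,X)\longrightarrow\map(\one,\one)$$
which sends $1_X$ to $\dim X$.
The Dennis trace $K_0(\cT)\to\pi_0\mathit{THH}(\cT)$ sends $[X]$ to the class of $1_X$, see \cite{BGT1}.
This proves additivity.
The other claims hold in every rigid symmetric monoidal category.
\end{proof}

Until the end of Section \ref{rings}, $k$ is a field of characteristic $p\geq0$, and $\Z_{(0)}$ means $\Q$.
Let $\Lambda$ be the ring of symmetric functions and $\psi_j\in\Lambda$ the power sums. Put
$$\Lambda_k=\Lambda\cap\Q[\psi_j: j\text{ is invertible in }k].$$
In each degree this is a direct summand of $\Lambda$.
Hence the formulas on power sums show that $\Lambda_k$ is stable under the coaddition, the comultiplication, the antipode and the plethysm of $\Lambda$.
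So it is a plethory in the sense of \cite{BW}.
A \emph{$\Lambda_k$-ring} is a commutative ring on which it acts.
This means that there are operations $r\mapsto f(r)$ for $f\in\Lambda_k$, subject to the same rules as in a $\lambda$-ring.
For $p=0$ it is just a $\lambda$-ring.
The free $\Lambda_k$-ring on a set $I$ is $\Lambda_k^{\otimes I}$.

The prime field is a splitting field for $S_m$, so $K_0(kS_m)$ is generated by idempotents $e$ defined over the prime field.
Write $e=\sum e_\sigma\sigma$, after lifting $e$ to an idempotent of $\Z_pS_m$ if $p>0$, and put
\begin{equation}\label{fe}
f_e=\sum_{\sigma\in S_m}e_\sigma\psi_\sigma ,
\end{equation}
where $\psi_\sigma$ is the product of the $\psi_j$ over the cycle lengths $j$ of $\sigma$.
This is the Frobenius characteristic, and it identifies $\bigoplus_mK_0(kS_m)$ with $\Lambda_k$.
Indeed, for $p>0$ the virtual projective modules correspond to the virtual characters which vanish on $p$-singular elements \cite[Chapter 16]{Se}.

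By \eqref{fe}, the elements of $\Lambda_k$ are polynomials in the $\psi_j$ with coefficients in $\Z_{(p)}$.
So every commutative $\Z_{(p)}$-algebra has a \emph{trivial} $\Lambda_k$-structure, in which $f(r)$ is obtained by substituting $r$ for all $\psi_j$.
We give $k$ this structure.

\begin{definition}
An \emph{admissible ring} over $k$ is a $\Lambda_k$-ring $R$ with two morphisms of $\Lambda_k$-rings, an involution $r\mapsto\bar r$ of $R$ and a map $\delta:R\to k$, such that $\delta(\bar r)=\delta(r)$.
\end{definition}

In characteristic zero the $\lambda$-structure in the next proposition is the familiar one, see \cite{He}.

\begin{proposition}\label{admissible}
Let $\cC$ be a $k$-linear tensor category, or an idempotent complete $k$-linear tt-category, with $\End(\one)=k$.
Then $K_0(\cC)$ is naturally an admissible ring, with
$$f_e([X])=[eX^{\otimes m}],\qquad\overline{[X]}=[X^*],\qquad\delta([X])=\dim X.$$
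\end{proposition}

\begin{proof}
We may assume that $\cC$ is additive and idempotent complete.
Let $\cS_I$ be the free $k$-linear symmetric monoidal category on a set $I$.
Its endomorphism algebras are group algebras of products of symmetric groups, so $K_0(\cS_I)=\Lambda_k^{\otimes I}$.
For $X$ in $\cS_I^\natural$, the class of $eX^{\otimes m}$ is the plethysm $f_e([X])$.
This is classical for $p=0$ \cite[Chapter I, Appendix A]{Mac}, and it follows for $p>0$ by lifting $e$ and $X$ to $\Z_p$.

An object $X$ of $\cC$ determines a functor $\cS_{\{1\}}\to\cC$, and hence a ring homomorphism $\Lambda_k\to K_0(\cC)$.
Such homomorphisms form a group under the coaddition.
Direct sums of objects go to sums in this group, because this is so in $\cS_{\{1,2\}}^\natural$.
For a triangle $X\to Y\to Z$, the object $Y^{\otimes m}$ has an $S_m$-equivariant filtration with associated graded object $(X\oplus Z)^{\otimes m}$, so $Y$ and $X\oplus Z$ give the same homomorphism.
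Thus the operations extend to $K_0(\cC)$.
They satisfy the axioms because every finite subset of $K_0(\cC)$ lies in the image of some $K_0(\cS_I)$.

The dual of $eX^{\otimes m}$ is $e'(X^*)^{\otimes m}$ with $e'=\sum e_\sigma\sigma^{-1}$, and $f_{e'}=f_e$.
Finally, the trace of $\sigma$ on $X^{\otimes m}$ is $\dim X$ raised to the number of cycles of $\sigma$.
So \eqref{fe} gives $\dim(eX^{\otimes m})=f_e(\dim X)$.
\end{proof}

\section{Objects of Dimension Zero}\label{swindle}

To remove the class of an object $Y$ from the Grothendieck ring, it suffices to adjoin an infinite direct sum of copies of $Y$.
We show that if $\dim Y=0$, this Eilenberg swindle can be performed without losing rigidity.
Adjoining witnesses for relations in $K_0$ is an idea used in \cite{Le}, and \cite{Ra} shows that the dimension map can be made an isomorphism.
What we need in addition is a construction explicit enough to tell exactly which classes are removed.

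Let $\cA$ be a $k$-linear category with a trace $\theta$, that is, linear forms on the endomorphism spaces such that $\theta(fg)=\theta(gf)$.
The objects of the \emph{Brauer category} $\Br(\cA,\theta)$ are words in the letters $A$ and $A^*$, for $A\in\cA$.
Its morphisms are linear combinations of oriented matchings whose strands are labelled, multilinearly, by morphisms of $\cA$.
To compose, one stacks the diagrams, composes the labels along the strands, and replaces a loop labelled $f$ by the scalar $\theta(f)$.
This is the universal tensor category with a trace preserving linear functor from $\cA$, compare \cite{KL}.

Let $W_m\cA$ be the full subcategory of words of length $m$ without stars.
For an algebra $A$ this is $A^{\otimes m}\rtimes S_m$.
Put $W_{m,l}\cA=W_m\cA\otimes W_l\cA^{\op}$.
If $\cA'\subset\cA$ is a full subcategory, then $\cA/\cA'$ denotes the quotient by the sums of morphisms which factor through objects of $\cA'$.

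\begin{definition}
Let $\cV$ be the category with the two objects $G=k$ and $V=\bigoplus_{\mathbb N}k$ and all linear maps between them.
Let $\Sigma$ be the quotient of $\End(V)$ by the operators of finite rank.
Put $\cB=\Br(\cV,0)$, and let $\cB_j\subset\cB$ be the full subcategory of words in which at most $j$ letters are $V$ or $V^*$.
Finally, put
$$\cQ_j=\coprod_{m+l=j}W_{m,l}\Sigma ,$$
whose objects we identify with the words $V^m(V^*)^l$.
\end{definition}

The algebras $\End(V)$ and $\Sigma$ are versions of Karoubi's cone and suspension of $k$.
Note that $\cB_0$ is the free tensor category on an object $G$ of dimension zero.

\begin{lemma}\label{layers}
For $j\geq1$, concatenation induces an equivalence $\cB_0\otimes\cQ_j\to\cB_j/\cB_{j-1}$.
\end{lemma}

\begin{proof}
Every object of $\cB_j$ outside $\cB_{j-1}$ is isomorphic to some $L\otimes U$ with $L\in\cB_0$ and $U\in\cQ_j$.
Consider a diagram $L\otimes U\to L'\otimes U'$.
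Call it degenerate if fewer than $j$ strands join $U$ to $U'$, or if one such strand has a label of finite rank.
A label of finite rank is a sum of maps factoring through $G$.
Hence a degenerate diagram vanishes in $\cB_j/\cB_{j-1}$.

Conversely, suppose that a composite of two diagrams through a word of $\cB_{j-1}$ has $j$ strands joining $U$ to $U'$.
These cross the middle word at distinct letters, so one of them passes through $G$ or $G^*$.
Thus the composite is degenerate.
The quotient by the degenerate diagrams is $\cB_0(L,L')\otimes\cQ_j(U,U')$.
\end{proof}

\begin{definition}\label{extension}
Let $\cC$ be a $k$-linear tensor category and $Y$ an object with $\dim Y=0$.
Let $F:\cB_0\to\cC$ be the tensor functor with $FG=Y$.
The category $\cD=\cC\langle Y\rangle$ has as objects the pairs $(X,U)$ with $X\in\cC$ and $U\in\cB$, and
$$\cD\big((X,U),(X',U')\big)=\int^{L\in\cB_0}\cC(X,X'\otimes FL)\otimes\cB(L\otimes U,U').$$
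Thus morphisms are sums of bilinear symbols $[c,b]$, subject to
$$[(1\otimes Fh)c,\,b]=[c,\,b(h\otimes1)]$$
for morphisms $h$ of $\cB_0$.
Composition is given by
$$[c',b']\circ[c,b]=[(c'\otimes1)c,\;b'(1\otimes b)].$$
The tensor product is taken in each component, with the factors reordered by the symmetries.
The interchange law follows from the defining relation, applied to the symmetry of $\cB_0$.
Taking $L=\one$ gives a symmetric monoidal functor $\cC\otimes\cB\to\cD$ which is bijective on objects.
So $\cD$ is rigid, and hence a tensor category.
Let $\cD_j$ be the full subcategory of pairs with $U\in\cB_j$.
\end{definition}

\begin{proposition}\label{structure}
The functor $\cC\to\cD_0$ is an equivalence, and $[Y]=0$ in $K_0(\cD)$.
For $j\geq1$, the action of $\cC$ induces an equivalence $\cC\otimes\cQ_j\to\cD_j/\cD_{j-1}$.
\end{proposition}

\begin{proof}
For $U=U'=\one$ the coend equals $\cC(X,X')$ by the Yoneda lemma.
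The morphisms $[1_{FL},1_L]:(FL,\one)\to(\one,L)$ form a monoidal transformation between two tensor functors on $\cB_0$.
Since $\cB_0$ is rigid, they are invertible.
This proves the first claim.
The second follows from $Y\simeq(\one,G)$ and $G\oplus V\simeq V$.

It also follows that every object of $\cD_j$ outside $\cD_{j-1}$ is isomorphic to some $(X,U)$ with $U\in\cQ_j$.
By the composition formula, a morphism which factors through $\cD_{j-1}$ is a sum of symbols $[c,b]$ in which $b$ factors through $\cB_{j-1}$.
Conversely, each such symbol factors through $\cD_{j-1}$, since $[c,b_2b_1]=[1,b_2]\circ[c,b_1]$.
Coends are right exact.
So by Lemma \ref{layers}, the morphisms $(X,U)\to(X',U')$ in the quotient form the space
$$\int^L\cC(X,X'\otimes FL)\otimes\cB_0(L,\one)\otimes\cQ_j(U,U')=\cC(X,X')\otimes\cQ_j(U,U').$$
This is the last claim.
\end{proof}

\section{Grothendieck Rings over a Field}\label{rings}

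The category $\cC\langle Y\rangle$ may contain many new idempotents.
To control them we use the lower $K$-groups $K_i(\cA)$, $i\leq0$, and Weibel's homotopy $K$-theory spectrum $\KH(\cA)$ of a $k$-linear category \cite{We}.
There are natural maps $K_i\to\KH_i$, and we need the following standard properties.

\begin{enumerate}
\item[(K1)] Both theories depend only on $\cA^\natural$ and commute with filtered colimits.
They are unchanged by dividing out a nilpotent ideal.
A direct sum of functors induces the sum of the induced maps.
\item[(K2)] For a full subcategory $\cA'\subset\cA$ there is a fibre sequence
$$\KH(\cA')\to\KH(\cA)\to\KH(\cA/\cA')$$
and an exact sequence
$$K_0(\cA')\to K_0(\cA)\to K_0(\cA/\cA')\to K_{-1}(\cA')\to\cdots.$$
\item[(K3)] The functor $\KH$ is lax symmetric monoidal, as $K$-theory is \cite{BGT2}.
The spectrum $\KH(k)$ is connective, with $\KH_0(k)=\Z$.
\end{enumerate}

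To obtain (K2) in this form, apply the localization theorem \cite{Sc} to the dg quotient of $\cA$ by $\cA'$ \cite{Dr}.
This dg category is connective, with $H^0=\cA/\cA'$.
On connective dg categories both theories depend only on $H^0$, by \cite[Section 3]{LT} and \cite[Theorem 9.53]{BGT1}.

Call $\cA$ \emph{good} if $K_i(\cA)=\KH_i(\cA)=0$ for $i<0$ and $K_0(\cA)\to\KH_0(\cA)$ is bijective.
Say that $\cQ$ has the \emph{K\"unneth property} if
$$\KH(\cA)\otimes_{\KH(k)}\KH(\cQ)\longrightarrow\KH(\cA\otimes\cQ)$$
is an equivalence for all $\cA$.
This property is stable under tensor products.
If two of $\cQ'$, $\cQ$ and $\cQ/\cQ'$ have it, then so does the third.
The quotient of $kS_m$ by its radical is a product of matrix algebras over $k$.
So $kS_m$ is good and has the K\"unneth property, and for $i\leq0$ the group $K_i(\cA\otimes kS_m)$ is a sum of copies of $K_i(\cA)$.
The same holds for products of symmetric groups.

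\begin{lemma}\label{brauer}
The functors $W_{m,l}\cA\to\Br(\cA,\theta)$ induce an equivalence
$$\bigoplus_{m,l}\KH(W_{m,l}\cA)\simeq\KH(\Br(\cA,\theta))$$
and a surjection on $K_i$ for $i\leq0$.
In particular, the free tensor category on a set of objects of prescribed dimensions is good.
Its Grothendieck ring is the free $\Lambda_k$-ring on the classes of these objects and of their duals.
\end{lemma}

\begin{proof}
Filter the Brauer category by the length of words.
A diagram between words of length $j$ factors through a shorter word exactly when it has a cap.
Hence $\coprod_{m+l=j}W_{m,l}\cA$ maps to the $j$-th subquotient by an equivalence.
The first claim follows from (K1) and (K2) by induction.

For the rest, let the only morphisms of $\cA$ be the multiples of the identities.
Then the $W_{m,l}\cA$ are coproducts of group algebras of products of symmetric groups.
The sum of their groups $K_0$ is the stated free $\Lambda_k$-ring.
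It maps onto $K_0(\Br(\cA,\theta))$ and isomorphically to $\KH_0(\Br(\cA,\theta))$.
\end{proof}

\begin{lemma}\label{wreath}
Let $m\geq1$ and let $\cA$ be a $k$-linear category.
\begin{enumerate}
\item $\KH(\cA\otimes W_m\cV)=0$, and $K_i(\cA\otimes W_m\cV)=0$ for $i\leq0$.
\item $W_m\Sigma$ has the K\"unneth property.
\item If $K_i(\cA)=0$ for all $i<0$, then $K_i(\cA\otimes W_m\Sigma)=0$ for all $i\leq0$.
\end{enumerate}
The same holds for $\cV^{\op}$ and $\Sigma^{\op}$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $\cA$ at once.
The endofunctor $T=-\otimes V$ of $\cV^\oplus$ satisfies $T\simeq T\oplus\mathrm{id}$.
Applying it to every letter gives an endofunctor $W_mT$ of $(W_m\cV)^\oplus$, and
$$W_mT\simeq W_m(T\oplus\mathrm{id})=\Phi_0\oplus\dots\oplus\Phi_m ,$$
where $\Phi_j$ is the sum over all ways of applying $T$ to exactly $j$ letters.
We have $\Phi_0=\mathrm{id}$ and $\Phi_m=W_mT$.
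For $0<j<m$, the functor $\Phi_j$ factors through $(W_j\cV\otimes W_{m-j}\cV)^\oplus$, by sending a word to the sum of its splittings into two complementary subwords of lengths $j$ and $m-j$.
By induction, these $\Phi_j$ induce zero on the groups in (1).
So the identity of these groups is zero, which proves (1).

Now filter $W_m\cV$ by the number $j$ of letters $V$.
As in Lemma \ref{layers}, the subquotients are
$$kS_{m-j}\otimes W_j\Sigma,\qquad 0\leq j\leq m.$$
Let $\mathcal W$ be the subcategory of words with $j<m$.
It has the K\"unneth property by induction, and $W_m\cV$ has it by (1).
This gives (2).
Under the hypothesis of (3), induction shows that $\cA\otimes\mathcal W$ has no negative $K$-groups.
So for $i\leq0$ the outer terms of the exact sequence
$$K_i(\cA\otimes W_m\cV)\to K_i(\cA\otimes W_m\Sigma)\to K_{i-1}(\cA\otimes\mathcal W)$$
vanish.
For the opposite categories, use $T^{\op}$.
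\end{proof}

\begin{theorem}\label{quotient}
Let $\cC$ be a good $k$-linear tensor category with $\End(\one)=k$, and let $\dim Y=0$.
Then $\cC\langle Y\rangle$ is good and
$$K_0(\cC\langle Y\rangle)=K_0(\cC)\big/I_Y,$$
where $I_Y$ is the ideal generated by the elements $f([Y])$ and $f([Y^*])$, for $f\in\Lambda_k$ homogeneous of positive degree.
\end{theorem}

\begin{proof}
Keep the notation of Definition \ref{extension}.
By Lemma \ref{wreath}(3), applied once or twice, $K_i(\cC\otimes\cQ_j)=0$ for $i\leq0$ and $j\geq1$.
So Proposition \ref{structure} and (K2) show that $K_i(\cC)\to K_i(\cD)$ is onto for $i\leq0$.
In particular $\cD$ has no negative $K$-groups.
Since $[Y]=0$ in $K_0(\cD)$, Proposition \ref{admissible} shows that $I_Y$ maps to zero.

The functors $\cB_j\to\cD_j$ are linear over $F:\cB_0\to\cC$, and so induce maps
\begin{equation}\label{basechange}
\KH(\cC)\otimes_{\KH(\cB_0)}\KH(\cB_j)\longrightarrow\KH(\cD_j).
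\end{equation}
For $j=0$ this is an equivalence.
By Lemma \ref{layers} and Proposition \ref{structure}, the induced map on the $j$-th subquotients is
$$\KH(\cC)\otimes_{\KH(\cB_0)}\KH(\cB_0\otimes\cQ_j)\longrightarrow\KH(\cC\otimes\cQ_j).$$
By Lemma \ref{wreath}(2), the canonical maps from $\KH(\cC)\otimes_{\KH(k)}\KH(\cQ_j)$ to both sides are equivalences.
Hence \eqref{basechange} is an equivalence for all $j$, and
$$\KH(\cD)\simeq\KH(\cC)\otimes_{\KH(\cB_0)}\KH(\cB).$$

Lemmas \ref{brauer} and \ref{wreath}(1) give $\KH(\cB)=\KH(k)$.
They also show that $\KH(\cB_0)$ is connective, with $\KH_0(\cB_0)=\Lambda_k\otimes\Lambda_k$.
The map from this ring to $\KH_0(\cB)=\Z$ kills everything of positive degree, because $[G]=0$ in $K_0(\cB)$.
Therefore $\KH(\cD)$ is connective and
$$\KH_0(\cD)=K_0(\cC)\otimes_{\Lambda_k\otimes\Lambda_k}\Z=K_0(\cC)/I_Y.$$
So the composite $K_0(\cC)/I_Y\to K_0(\cD)\to\KH_0(\cD)$ is bijective.
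The first map is onto, and hence both are bijective.
\end{proof}

\begin{theorem}\label{classification}
The admissible rings over $k$ are exactly the Grothendieck rings of idempotent complete additive $k$-linear tensor categories with $\End(\one)=k$.
They are also exactly the Grothendieck rings of idempotent complete $k$-linear tt-categories with $\End(\one)=k$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{admissible}.
Let $R$ be admissible.
Take the free tensor category on objects $X_r$ of dimension $\delta(r)$, for $r\in R$, and let $\cC_0$ be its additive idempotent completion.
By Lemma \ref{brauer} there is a surjection of $\Lambda_k$-rings $\phi:K_0(\cC_0)\to R$ with $\phi[X_r]=r$ and $\phi[X_r^*]=\bar r$.
It respects the involutions and satisfies $\delta\phi=\dim$, as one checks on the generators.

Every object $Y$ of $\cC_0$ with $\phi[Y]=0$ has dimension zero, and $I_Y\subset\ker\phi$.
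The classes of these objects generate $\ker\phi$.
Indeed, if $\phi[A]=\phi[B]=r$, then
\begin{equation}\label{difference}
[A]-[B]=[A\oplus X_{-r}]-[B\oplus X_{-r}].
\end{equation}
Well-order these objects and apply $\cC\mapsto\cC\langle Y\rangle$ to each in turn, taking the colimit at limit ordinals.
All transition functors are fully faithful, and all stages are good by Theorem \ref{quotient} and (K1).
The final category $\cC$ has $\End(\one)=k$ and
$$K_0(\cC)=K_0(\cC_0)\Big/\sum_YI_Y=R.$$
The required categories are $\cC^\natural$ and $K^b(\cC^\natural)$.
\end{proof}

In the next corollary no ground field is fixed.

\begin{corollary}\label{involutions}
Let $R\neq0$ be a reduced commutative ring with an involution, and let $J$ be the ideal generated by all $r-\bar r$.
Then $R$, with its involution, is the Grothendieck ring of a tt-category if and only if $J\neq R$ and every prime number which is invertible in $R/J$ is a non-zero-divisor in $R$.
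\end{corollary}

\begin{proof}
Let $R=K_0(\cT)$.
Lemma \ref{dimension} gives a homomorphism $R/J\to\End(\one)\neq0$, so $J\neq R$.
Let the prime $\ell$ be invertible in $R/J$, and hence in $\End(\one)$.
We repeat the usual proof that torsion in a $\lambda$-ring is nilpotent.
In the idempotent completion of $\cT$, let $\gamma(X)$ be the class of the summand of $X^{\otimes\ell}$ fixed by cyclic permutations.
The filtration used in Proposition \ref{admissible} shows that $\gamma$ extends to the Grothendieck ring, with $\gamma(0)=0$ and
$$\gamma(x+y)=\gamma(x)+\gamma(y)+\sum_{0<i<\ell}\tfrac1\ell\tbinom{\ell}{i}x^iy^{\ell-i}.$$
Thus $\gamma(\ell x)=\ell\gamma(x)+(\ell^{\ell-1}-1)x^\ell$.
If $\ell x=0$, multiplying by $x$ gives $x^{\ell+1}=0$.
For $x\in R$ this equation holds in $R$ by Theorem \ref{thomason}, and so $x=0$.

Conversely, assume the two conditions.
Let $\fm\supset J$ be a maximal ideal, with residue characteristic $p\geq0$.
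With the trivial operations, $R\otimes\Z_{(p)}$ is admissible over $R/\fm$.
So it is the split Grothendieck ring of an additive tensor category $\cC_\fm$.
The kernel of
$$R\longrightarrow\prod_\fm K_0^\oplus(\cC_\fm)=K_0\Big(K^b\big(\textstyle\prod_\fm\cC_\fm\big)\Big)$$
consists of torsion elements.
If $x\in R$ has prime order $\ell$, then $\ell$ lies in some $\fm\supset J$ by hypothesis, and $x$ is non-zero in $R\otimes\Z_{(\ell)}$.
So the kernel is zero, and Theorem \ref{thomason} applies.
\end{proof}

\section{Field Theories}\label{theories}

The lower $K$-theory of a bordism category is not available to us, so here we detect classes by traces.
The difficulty is that the categories to be constructed may have characteristic $p$, where an ordinary trace only sees $K_0$ modulo $p$.
We therefore keep a trace on the category before relations are imposed, and show that it respects the relations in the limit along $p$-th powers.
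The counting argument is the one familiar from Brauer's work on traces in characteristic $p$.

Let $\cC$ be an additive tensor category and $R$ a commutative ring.
A \emph{character} is a family of additive maps $\chi:\End(X)\to R$ such that
$$\chi(fg)=\chi(gf),\qquad\chi(f\otimes g)=\chi(f)\chi(g),\qquad\chi(1_\one)=1.$$
The value of $\chi$ on a matrix is the sum of its values on the diagonal entries.
For $w>0$, let $\chi_w(X)$ be the value of $\chi$ on the cyclic permutation of $X^{\otimes w}$.
Put $\chi_{-w}(X)=\chi_w(X^*)$ and $\chi_0(X)=\chi(\dim X)$.
Each $\chi_w$ is a ring homomorphism $K_0^\oplus(\cC)\to R$.

The \emph{closure} of a string diagram representing an endomorphism is obtained by gluing its source to its target.
The \emph{winding number} of a circle in the closure is the signed number of times it crosses the seam.
For a diagram $h$ made of $Y$-strands without coupons,
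\begin{equation}\label{circles}
\chi(h)=\prod\chi_w(Y),
\end{equation}
with one factor for each circle of the closure, $w$ being its winding number.
This is clear when $h$ has no cap.
Otherwise $h=gf$ factors through a shorter word, and $fg$ has the same closure and the same character.

\begin{proposition}\label{character}
Let $\chi$ be a character of $\cC$, and let $\fm\subset R$ be an ideal containing a prime number $p$.
Let $(Y_i)$ be a family of objects such that $\chi_0(Y_i)\in\fm$ and $\chi_w(Y_i)=0$ for all $w\neq0$.
Then there is a tensor functor $\cC\to\cD$ to an additive tensor category such that the kernel of $K_0^\oplus(\cC)\to K_0^\oplus(\cD)$ contains all $[Y_i]$ and is mapped by $\chi_1$ into $\bigcap_\nu\fm^\nu$.
\end{proposition}

\begin{proof}
Embed $\cC$ diagonally in $\prod_{N\geq1}\cC$ and put $Z_i=(Y_i\otimes\Z^N)_N$.
Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$.
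Define $a:\Z\to\Z^N$ by $a(1)=e_1$, and $s:\Z^N\to\Z^N$ by $se_j=e_{j+1}$ for $j<N$ and $se_N=0$.
Let $b$ and $t$ be their transposes, and let $\varepsilon$ be the projection onto $e_N$.
Then
\begin{equation}\label{shift}
ab+st=1,\quad ba=1,\quad bs=0,\quad ta=0,\quad ts=1-\varepsilon.
\end{equation}
We use the same letters for the induced morphisms between $Y_i$ and $Z_i$.

Consider the category whose objects are words in the objects of $\cC$, the $Z_i$ and the $Z_i^*$.
Its morphisms are those morphisms of $\prod_N\cC$ which are sums of string diagrams with coupons among $a,b,s,t,\varepsilon$ and the morphisms of $\cC$.
Let $\mathcal F$ be its additive envelope, $\mathcal J$ the tensor ideal spanned by the diagrams containing a coupon $\varepsilon$, and $\cD=\mathcal F/\mathcal J$.
By \eqref{shift}, the map $(a,s):Y_i\oplus Z_i\to Z_i$ is invertible in $\cD$.
So $[Y_i]=0$ there.

We claim that for an endomorphism $r\in\mathcal J$ of an object $U$, and for $\nu\geq1$,
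\begin{equation}\label{congruence}
\chi\big((1+r_N)^{p^\nu}\big)\equiv\chi(1_{U_N})\pmod{\fm^\nu}\qquad\text{for all large }N.
\end{equation}
This implies the proposition.
Indeed, suppose that $X\oplus U\simeq X'\oplus U$ in $\cD$, with $X,X'\in\cC$.
Lift the isomorphism and its inverse to morphisms $f$ and $g$ of $\mathcal F$.
Then $gf-1$ and $fg-1$ lie in $\mathcal J$, while $(g_Nf_N)^{p^\nu}$ and $(f_Ng_N)^{p^\nu}$ have the same character.
By \eqref{congruence}, $\chi_1(X)\equiv\chi_1(X')$ modulo $\fm^\nu$ for every $\nu$.

To prove the claim, write $r=r_1+\dots+r_l$, where each summand is a matrix whose only entry is a diagram containing $\varepsilon$.
Expand $(1+r)^{p^\nu}$ as a sum of words of length $p^\nu$ in $1,r_1,\dots,r_l$.
Words which differ by a rotation have the same character.
Take a word other than $1\cdots1$ whose orbit under rotation has $p^j$ elements.
It has the form $h^\mu$ with $\mu=p^{\nu-j}$.
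Since $j+\mu\geq\nu$, it suffices to show that $\chi(h_N^\mu)\in\fm^\mu$ for large $N$.
This is clear if $h$ is zero or off the diagonal.
So let $h$ be an endomorphism given by one diagram containing $\varepsilon$.

We have $h_N=h'\otimes A_N$.
Here $h'$ is the diagram in $\cC$ obtained by replacing each $Z_i$ with $Y_i$ and erasing the coupons $a,b,s,t,\varepsilon$.
The integer matrix $A_N$ is given by the $Z_i$-strands and their coupons.
Hence
$$\chi(h_N^\mu)=\chi(h'^{\,\mu})\operatorname{tr}(A_N^\mu).$$
The closure of $h^\mu$ is the $\mu$-fold cyclic cover of the closure of $h$.
In the closure of $h$, follow the $Z_i$-strand through a coupon $\varepsilon$.
There are three cases.
\begin{itemize}
\item The strand is an arc from a coupon $a$ to a coupon $b$.
Then $\operatorname{tr}(A_N^\mu)$ has a factor $b\,\omega\,\varepsilon\,\omega'a$, where $\omega$ and $\omega'$ are words in $s,t,\varepsilon$ independent of $N$.
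It vanishes for large $N$, because $\omega'$ cannot move $e_1$ to $e_N$.
\item The strand is a circle with non-zero winding number.
Its lifts also have non-zero winding numbers.
In $h'^{\,\mu}$ they meet no coupon, so they form a tensor factor after the letters are permuted.
By \eqref{circles}, $\chi(h'^{\,\mu})=0$.
\item The strand is a circle with winding number zero.
It lifts to $\mu$ such circles.
So $\chi(h'^{\,\mu})$ is divisible by $\chi_0(Y_i)^\mu\in\fm^\mu$.
\end{itemize}
This proves \eqref{congruence}.
\end{proof}

Fix $d\geq1$.
Let $\Bord$ be the rigid symmetric monoidal category of closed oriented smooth $d$-manifolds and diffeomorphism classes of oriented bordisms.
A \emph{$(d+1)$-dimensional field theory} with values in a tt-category $\cT$ is a symmetric monoidal functor $H$ from $\Bord$ to the homotopy category of $\cT$.
It satisfies
\begin{equation}\label{tqft}
H(-M)\simeq H(M)^*,\qquad\dim H(M)=H(M\times S^1).
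\end{equation}
We write $\cong$ for an orientation preserving diffeomorphism.
Let $\alpha_M\in H^1(M\times S^1;\Z)$ be the pull-back of the generator of $H^1(S^1;\Z)$.

\begin{lemma}\label{cover}
Let $M$ and $M'$ be connected.
If $(M\times S^1,w\alpha_M)\cong(M'\times S^1,w'\alpha_{M'})$ with $w,w'>0$, then $M$ and $M'$ are isomorphic in $\Bord$.
\end{lemma}

\begin{proof}
The argument is standard, see \cite{HJ}.
The classes $\alpha_M$ and $\alpha_{M'}$ are primitive, so they correspond to each other.
Passing to infinite cyclic covers, we identify $M\times\mathbb R$ with $M'\times\mathbb R$, preserving the orientation and the two ends.
Choose four disjoint level sets, successively of the form $M'$, $M$, $M'$, $M$.
They bound three bordisms, and any two consecutive ones compose to a cylinder.
So the middle one is invertible.
\end{proof}

\begin{theorem}\label{criterion}
Let $R$ be a finitely generated integral domain with an involution.
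Let $\tau$ assign an element of $R$ to each closed connected oriented $d$-manifold.
The following are equivalent.
\begin{enumerate}
\item There are a tt-category $\cT$, an isomorphism $K_0(\cT)\simeq R$ of rings with involution, and a $(d+1)$-dimensional field theory $H$ with values in $\cT$ such that $[H(M)]=\tau(M)$ for all connected $M$.
\item The function $\tau$ is constant on isomorphism classes in $\Bord$ and satisfies $\tau(-M)=\overline{\tau(M)}$.
Moreover, the elements
$$r-\bar r\quad(r\in R),\qquad\tau(M)-\tau(M')\quad(M\times S^1\cong M'\times S^1)$$
generate a proper ideal of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1).
By Lemma \ref{dimension} and \eqref{tqft}, the listed elements lie in the kernel of $\dim:R\to\End(\one)\neq0$.
The rest of (2) is clear.

Assume (2), and let $\fm$ be a maximal ideal containing the listed elements.
Its residue field is finite, and $\bigcap\fm^\nu=0$ by Krull's theorem.
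Let $\Bord_R$ be the category of oriented one-dimensional bordisms with components coloured by elements of $R$, and let $X_r$ be the positive point of colour $r$.
Let $\cC$ be the additive envelope of the $\Z$-linearization of $\Bord\times\Bord_R$.

Gluing the two ends of an endomorphism in $\Bord\times\Bord_R$ gives a closed oriented manifold, with components of dimensions $d+1$ and $1$.
It carries the first cohomology class $\alpha$ dual to the seam.
This pair is the same for $fg$ and $gf$, up to diffeomorphism.
So we get a character $\chi$ by assigning a value to each type of connected pair $(E,\alpha)$ and multiplying over the components.
We choose the following values.
\begin{itemize}
\item For a circle of colour $r$, the value is $r$ if $\langle\alpha,[E]\rangle\geq0$, and $\bar r$ otherwise.
\item If $(E,\alpha)\cong(M\times S^1,w\alpha_M)$ with $w>0$, the value is $\tau(M)$.
This is well defined by Lemma \ref{cover}.
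\item If $\alpha=0$ and $E\cong M\times S^1$ for some $M$, we fix one such $M$ for the diffeomorphism type of $E$, and the value is $\tau(M)$.
\item In all other cases the value is $0$.
\end{itemize}
The ring $K_0^\oplus(\cC)$ is generated by the classes of the $X_r$, the $X_r^*$ and the connected manifolds $M$.
The homomorphism $\chi_1$ sends them to $r$, $\bar r$ and $\tau(M)$.
For $w>0$ we have
$$\chi_w=\chi_1,\qquad\chi_{-w}=\overline{\chi_1},\qquad\chi_0\equiv\chi_1\pmod\fm$$
on these generators, by the choice of $\fm$, and therefore everywhere.

Hence Proposition \ref{character} applies to the family of all objects $Y$ with $\chi_1(Y)=0$.
Their classes generate $\ker\chi_1$, as in \eqref{difference}.
So the kernel of $K_0^\oplus(\cC)\to K_0^\oplus(\cD)$ is exactly $\ker\chi_1$, and the image is isomorphic to $R$ as a ring with involution.
Let $\cT\subset K^b(\cD)$ consist of the complexes with class in this image.
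By Theorem \ref{thomason} it is a tt-category with Grothendieck ring $R$.
The composite $\Bord\to\cC\to K^b(\cD)$ takes values in $\cT$ and is the required field theory.
\end{proof}

\section{Cyclotomic Integers and Quantum Invariants}\label{cyclotomic}

Let $\zeta=\zeta_n$ be a primitive complex $n$-th root of unity and $\Phi_n$ its minimal polynomial.
Recall that for $n>1$ we have $\Phi_n(1)=p$ if $n$ is a power of a prime $p$, and $\Phi_n(1)=1$ otherwise.

In \cite{Kh,Mi,LQ} the element $\zeta$ is the class of a grading shift, which is an invertible object.
A braiding on the coefficients is what allows one to form tensor products of algebra objects, as is done in \cite{KQ}.
The next theorem says when these two features can coexist.

\begin{theorem}\label{braided}
Let $\cT\neq0$ be a rigid braided monoidal stable $\infty$-category with an invertible object $L$ such that $\Phi_n([L])=0$ in $K_0(\cT)$.
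Then $n=p^a$ or $n=2p^a$ for some prime $p$ and some $a\geq0$.
\end{theorem}

\begin{proof}
The self-braiding of an invertible object $X$ is a unit $\xi_X$ of the commutative ring $\End(\one)$.
Naturality and the hexagon axiom give
$$(1\otimes c_{X,X^*})(c_{X,X}\otimes1)(1_X\otimes\coev)=\coev\otimes1_X.$$
Composing with $1_X\otimes\ev$ yields $\xi_X\dim X=1$.
Hence $\dim L^{\otimes j}=\eta^{j^2}$ for all $j\in\Z$, where $\eta=\xi_L^{-1}$.

Let $p$ be an odd prime dividing $n$.
Put $x=[L]^{n/p}$ and $\theta=\eta^{(n/p)^2}$.
Then $1+x+\dots+x^{p-1}=0$, so $x^p=1$ and $x^{p+1}=x$.
Lemma \ref{dimension} turns these three relations into
$$\sum_{i=0}^{p-1}\theta^{i^2}=0,\qquad\theta^{p^2}=1,\qquad\theta^{(p+1)^2}=\theta.$$
The last two imply $\theta^p=1$.
Therefore
$$0=\sum_{i\bmod p}\theta^{i^2}\sum_{j\bmod p}\theta^{-j^2}=\sum_{a,b\bmod p}\theta^{ab}.$$
In a residue field of $\End(\one)$, the right hand side is $p^2$ if $\theta=1$ and $p$ otherwise.
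So every residue field has characteristic $p$.

If $4$ divides $n$, then $[L]^{n/4}+[L]^{-n/4}=0$.
This gives $2\eta^{(n/4)^2}=0$, so every residue field has characteristic $2$.
Since $\End(\one)\neq0$, at most one of the numbers $4,3,5,7,11,\dots$ divides $n$.
\end{proof}

The theorem is sharp.
For $n=p^a$, take the stable category of graded modules over $\mathbb F_p[\partial]/(\partial^p)$ with $\deg\partial=p^{a-1}$, and let $L$ be the grading shift.
For $n=2p^a$ with $p$ odd, replace $L$ by its suspension.
The same list of integers appears if we drop the invertible object and prescribe the duality instead.

\begin{proposition}\label{conjugation}
The ring $\Z[\zeta]$ with complex conjugation is the Grothendieck ring of a tt-category if and only if $n=p^a$ or $n=2p^a$.
In a tt-category with Grothendieck ring $\Z[\zeta,1/n]$, we have $[X^*]=[X]$ for every object $X$.
\end{proposition}

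\begin{proof}
Apply Corollary \ref{involutions}.
In the first case $J=(1-\zeta^2)$, which is proper exactly when the order of $\zeta^2$ is $1$ or a prime power.
In the second case duality sends $\zeta$ to some $\zeta^s$.
If $\zeta^s\neq\zeta$, then $\zeta^s-\zeta$ divides $n$ and $J$ is the unit ideal.
\end{proof}

The ring $\Z[\zeta,1/n]$ was suggested in \cite{LQ} as the one to categorify for the Reshetikhin--Turaev theory.
By Proposition \ref{conjugation} and \eqref{tqft}, no invariant which depends on the orientation is the Euler characteristic of a field theory over this ring, whatever the gauge group.

From now on $n\geq5$ is odd and $d=3$.
We recall the $SO(3)$ invariant \cite{KM}, following \cite{BCL}.
Let $u$ be the $n$-th root of unity with $u^4=\zeta$, and put $[c]=(u^{2c}-u^{-2c})/(u^2-u^{-2})$.
For a framed link $K$ with $m$ components, let $J_K$ be the coloured Jones polynomial at $\zeta$.
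Its value on the unknot with framing $b$ and odd colour $c$ is $u^{b(c^2-1)}[c]$.
Put
$$F_K=\sum[c_1]\cdots[c_m]\,J_K(c_1,\dots,c_m),$$
where each $c_i$ runs over $1,3,\dots,n-2$.
Write $F_b$ when $K$ is the unknot with framing $b$, and put $D=|F_1|$.
If $M$ is obtained by surgery on $K$, and the linking matrix has $\beta_+$ positive and $\beta_-$ negative eigenvalues, then
$$\tau_n(M)=F_K\,F_1^{-\beta_+}F_{-1}^{-\beta_-}\in\Q(\zeta).$$
We have $\tau_n(S^3)=1$ and $\tau_n(-M)=\overline{\tau_n(M)}$.
On rational homology spheres, the partition function of the three-dimensional theory is $D^{-1}\tau_n$.
Beliakova, Chen and Le proved that $D^{-b_1(M)}\tau_n(M)$ is an algebraic integer \cite[Theorem 2]{BCL}.

\begin{theorem}[Main result]\label{main}
Let $n\geq5$ be odd.
\begin{enumerate}
\item If $n$ is a prime power, then there are a tt-category $\cT$ with $K_0(\cT)\simeq\Z[\zeta]$ and a four-dimensional field theory $H$ with values in $\cT$ such that
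$$[H(M)]=\tau_n(M)$$
for every closed connected oriented three-manifold $M$.
\item Conversely, let $\cT$ be a tt-category whose Grothendieck ring is a subring of $\mathbb C$ containing $\zeta$.
Let $H$ be a four-dimensional field theory with values in $\cT$, and suppose that $[H(M)]=\kappa\,\tau_n(M)$ for $S^3$ and all lens spaces, with a constant $\kappa\neq0$.
Then $n$ is a power of a prime $p$, we have $p=0$ in $\End(\one)$, and $\kappa\neq D^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof has four steps.

{\bf The first step} computes some values.
The summand of $F_b$ depends only on $\pm c$ modulo $n$, and it vanishes for $c=0$.
So
$$F_b=\frac12\sum_{c\bmod n}u^{b(c^2-1)}\,\frac{u^{4c}+u^{-4c}-2}{(u^2-u^{-2})^2}.$$
If $bb'\equiv1$ modulo $n$, completing the square gives
$$F_b=u^{-b}\,\frac{u^{-4b'}-1}{(u^2-u^{-2})^2}\,g_b,\qquad g_b=\sum_{c\bmod n}u^{bc^2}.$$
The Gauss sums satisfy $g_b=\left(\frac bn\right)g_1$ and $|g_1|^2=n$.
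Let $M_b$ be the lens space obtained by $b$-surgery on the unknot.
We find
$$D^2=\frac{n}{(1-\zeta)(1-\zeta^{-1})},\qquad\tau_n(M_2)=\frac{\pm1}{u+u^{-1}},\qquad\tau_n(M_4)=\frac1{1+u+u^2+u^3}.$$
The second number generates the maximal real subfield of $\Q(\zeta)$.
The third is not real, since conjugation multiplies it by $u^3\neq1$.
So these two numbers generate $\Q(\zeta)$.

If $n$ is a prime power, then $\fm=(1-\zeta)$ is a maximal ideal of $\Z[\zeta]$, and the $\fm$-adic valuation of $n$ is at least $\deg\Phi_n\geq4$.
In this case $D^2\in\fm$.

{\bf The second step} proves (2).
Let $\sigma$ be the involution of $K_0(\cT)$, extended to the field of fractions.
It preserves $\Q(\zeta)$.
Since $S^3\cong-S^3$, it fixes $\kappa=[H(S^3)]$.
By \eqref{tqft} it therefore acts on $\tau_n(M_2)$ and $\tau_n(M_4)$ as complex conjugation.
The first step now gives $\sigma(\zeta)=\zeta^{-1}$.

By Lemma \ref{dimension}, $\dim(\zeta)^2=1$.
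Also $\dim(\zeta)^n=1$ and $n$ is odd, so $\dim(\zeta)=1$.
Hence $\Phi_n(1)=0$ in the non-zero ring $\End(\one)$.
This means that $n$ is a power of a prime $p$ and that $p=0$ in $\End(\one)$.
Finally, $D^2\in\fm$ has dimension zero, so it is not invertible in $K_0(\cT)$.
Since $\kappa\in K_0(\cT)$, we get $\kappa\neq D^{-1}$.

{\bf The third step} shows that $\tau_n$ is constant on isomorphism classes in $\Bord$.
An invertible bordism is an $h$-cobordism \cite{HJ}.
By the theorems of Turaev \cite{Tu} and of Kwasik and Schultz \cite{KS}, together with geometrization, $h$-cobordant closed orientable three-manifolds are diffeomorphic, see also \cite{HJ}.

We need a diffeomorphism which preserves the orientation.
Let $M$ and $M'$ be joined by an oriented $h$-cobordism.
Choose a lens space $P\not\cong-P$ such that neither $P$ nor $-P$ is a summand of $M$ or $M'$.
Summing with $P\times[0,1]$ along an arc gives an $h$-cobordism from $M\#P$ to $M'\#P$.
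So these two manifolds are diffeomorphic.
By uniqueness of the oriented prime decomposition, the diffeomorphism preserves the orientation, and then $M\cong M'$.

{\bf The last step} proves (1).
Let $n$ be a prime power.
The integrality theorem of \cite{BCL} and the first step show that $\tau_n(M)\in\Z[\zeta]$.
They also show that if $b_1(M)>0$, then $\tau_n(M)^2\in D^2\Z[\zeta]$, and hence $\tau_n(M)\in\fm$.

We apply Theorem \ref{criterion} to $\Z[\zeta]$ with complex conjugation.
The ideal $\fm$ contains all $r-\bar r$.
By the third step, it remains to show that $\tau_n(M)\equiv\tau_n(M')$ modulo $\fm$ whenever $M\times S^1\cong M'\times S^1$.
In this situation $b_1(M)=b_1(M')$.
If this number is positive, both invariants lie in $\fm$.
If it is zero, the diffeomorphism identifies $\alpha_{M'}$ with $\pm\alpha_M$.
Reflecting the circle gives $(M\times S^1,-\alpha_M)\cong(-M\times S^1,\alpha_{-M})$.
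So by Lemma \ref{cover}, $M'$ is isomorphic in $\Bord$ to $M$ or to $-M$.
Then $\tau_n(M')$ equals $\tau_n(M)$ or its conjugate, and these are congruent modulo $\fm$.
\end{proof}

\begin{thebibliography}{BGT2}

\bibitem[BS]{BS} P.~Balmer, M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem[BCL]{BCL} A.~Beliakova, Q.~Chen, T.~Le, \emph{On the integrality of the Witten--Reshetikhin--Turaev 3-manifold invariants}, Quantum Topol. 5 (2014), 99--141; arXiv:1010.4750.

\bibitem[BGT1]{BGT1} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013), 733--838.

\bibitem[BGT2]{BGT2} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014), 191--232.

\bibitem[BW]{BW} J.~Borger, B.~Wieland, \emph{Plethystic algebra}, Adv. Math. 194 (2005), 246--283.

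\bibitem[CF]{CF} L.~Crane, I.~Frenkel, \emph{Four-dimensional topological quantum field theory, Hopf categories, and the canonical bases}, J. Math. Phys. 35 (1994), 5136--5154.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem[HJ]{HJ} J.-C.~Hausmann, B.~Jahren, \emph{A simplification problem in manifold theory}, Enseign. Math. 64 (2018), 207--248.

\bibitem[He]{He} F.~Heinloth, \emph{A note on functional equations for zeta functions with values in Chow motives}, Ann. Inst. Fourier 57 (2007), 1927--1945.

\bibitem[KL]{KL} G.~M.~Kelly, M.~L.~Laplaza, \emph{Coherence for compact closed categories}, J. Pure Appl. Algebra 19 (1980), 193--213.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, J. Knot Theory Ramifications 25 (2016), 1640006.

\bibitem[KQ]{KQ} M.~Khovanov, Y.~Qi, \emph{An approach to categorification of some small quantum groups}, Quantum Topol. 6 (2015), 185--311.

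\bibitem[KM]{KM} R.~Kirby, P.~Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin--Turaev for $\mathrm{sl}(2,\mathbb C)$}, Invent. Math. 105 (1991), 473--545.

\bibitem[KS]{KS} S.~Kwasik, R.~Schultz, \emph{Vanishing of Whitehead torsion in dimension four}, Topology 31 (1992), 735--756.

\bibitem[LT]{LT} M.~Land, G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.

\bibitem[LQ]{LQ} R.~Laugwitz, Y.~Qi, \emph{A categorification of cyclotomic rings}, arXiv:1804.01478.

\bibitem[Le]{Le} I.~Levy, \emph{Categorifying reduced rings}, arXiv:2303.00263.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[May]{May} J.~P.~May, \emph{The additivity of traces in triangulated categories}, Adv. Math. 163 (2001), 34--73.

\bibitem[Mi]{Mi} D.~Mirmohades, \emph{Categorification of the ring of cyclotomic integers for products of two primes}, arXiv preprint, June 2015.

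\bibitem[Ra]{Ra} M.~Ramzi, \emph{Chromatic Noshift}, arXiv:2604.01863.

\bibitem[Sc]{Sc} M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. 253 (2006), 97--134.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem[Tu]{Tu} V.~Turaev, \emph{Towards the topological classification of geometric 3-manifolds}, in: Topology and geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 291--323.

\bibitem[We]{We} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.

\end{thebibliography}

\end{document}
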